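\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\re{\mathbb{R}}
\def\ze{\mathbb{Z}}
\def\Tr{{\rm Tr}\,}
\def\up{\uparrow}
\def\dn{\downarrow}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large\bf A Short Proof of Long-Range Order\\ \medskip
and Nambu-Goldstone Modes\\ \medskip
for Lattice Fermions with Pair Hopping\\}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
\vfil
\noindent
{\bf Abstract:}\\
Koma proved that fermions on $\ze^d$, $d\ge3$, with $\pi$-flux hopping and a strong
nearest-neighbour pairing interaction have superconducting long-range order at low
temperatures, and a gapless excitation above the symmetry-breaking ground state.
We give a short proof of both theorems from a single Gaussian domination bound.
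For the long-range order, a crude norm estimate and one elementary integral treat all
$d\ge3$ at once, with explicit constants and without numerical integration.
For the gapless excitation, we read the same bound as an operator inequality in the
infinite volume. This also removes the assumption that the Coulomb repulsion is non-zero.
\par\bigskip\hrule
\vfil\newpage
\tableofcontents
\newpage

\section{Introduction}

This paper is concerned with the lattice model of superconductivity studied by Koma
\cite{Koma}. Electrons hop on $\ze^d$ with flux $\pi$ through each unit square, and
neighbouring sites interact through a pairing term of Bardeen-Cooper-Schrieffer type
\cite{BCS} and a Coulomb repulsion $g'$. For $d\ge3$ and strong pairing, Koma established
long-range order at low temperatures and, if $g'>0$, a Nambu-Goldstone mode.
Our purpose is to reach these conclusions by a simpler argument.

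As in \cite{Koma}, the framework is the method of reflection positivity and infrared bounds
\cite{FSS,DLS,FILS}, reviewed in \cite{BU}, with the sum rule of Kennedy, Lieb and Shastry
\cite{KLS,KLS2}. Spatial reflection positivity for fermions with flux $\pi$ is due to Lieb
\cite{Lieb}, and Macris and Nachtergaele \cite{MN} reduced it to the form used for spins.
Koma works instead with Majorana operators \cite{JP}, and this scheme was later applied to
related models \cite{GK1,GK2}. His construction of the gapless mode extends work on
antiferromagnets \cite{Momoi,Koma1,Koma3}. Recently, pairing order in the attractive Hubbard
model was obtained by a different and much longer multiscale method \cite{MS}.

Our proof differs from that of \cite{Koma} in three places.

First, we write down one representation of the fermions, (\ref{rep}), which makes the
Hamiltonian reflection positive for any given plane. It is the transformation of \cite{MN},
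made explicit for this model. It replaces the gauge transformations, the Majorana expansion
and the Gaussian integrals of \cite{Koma}.

Second, we never evaluate the double commutator in the infrared bound. We estimate it by
$\Vert[A,[H,A]]\Vert\le4\Vert H\Vert\Vert A\Vert^2$ on each bond. The momentum sum that
remains is controlled by $\int_0^1\sqrt{1-\rho^2}\,d\rho=\pi/4$, and the dimension cancels.
Thus no numerical integration, no comparison between dimensions, and no translation or
rotation symmetry of the Gibbs state is needed.

Third, and most importantly, the gapless mode comes from the same Gaussian domination bound.
The general Goldstone theorem \cite{LPW} does not suffice here, because symmetry breaking
can be carried by degenerate ground states below a gap; see the example in \cite{Koma3}.
To exclude this, \cite{Koma} uses a second Gaussian domination bound, for the charge density,
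which requires $g'>0$, together with trial states involving fractional powers of the
Hamiltonian. We observe that the first bound, at zero temperature, is an operator inequality
which survives the infinite-volume limit and excludes the zero-energy contribution directly.
One Schwarz inequality then finishes the proof. The case $g'=0$, which was left as an
expectation in \cite{Koma}, is included.

We have not seen the last two arguments elsewhere. The other steps are known, and are
credited and proved where they occur. Apart from textbook facts, the only result used without
proof is the standard construction of the infinite-volume dynamics, stated in
Sec.~\ref{sec:model}.

\section{Model and main results}
\label{sec:model}

Let $d\ge3$, $L\ge2$, $\Lambda:=\{-L+1,\ldots,L\}^d$ and $N:=|\Lambda|$. We regard $\Lambda$
as a torus, and $\sum_{\{x,y\}}$ denotes the sum over its $dN$ nearest-neighbour bonds.
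The operators $a_{x,\sigma}$, $x\in\Lambda$, $\sigma=\up,\dn$, obey the canonical
anticommutation relations, and $n_{x,\sigma}:=a_{x,\sigma}^\dagger a_{x,\sigma}$.
In a finite volume, we encode the anti-periodic boundary condition by setting
\begin{equation}
\label{AP}
a_{x+2Le_j,\sigma}:=-a_{x,\sigma}\qquad(j=1,\ldots,d),
\end{equation}
where $e_j$ is the $j$-th unit vector. For $x=(x^{(1)},\ldots,x^{(d)})\in\ze^d$, put
\[
(-1)^x:=(-1)^{x^{(1)}+\cdots+x^{(d)}},\qquad
\eta_j(x):=(-1)^{x^{(1)}+\cdots+x^{(j-1)}},\qquad \eta_1(x):=1.
\]
For nearest neighbours in $\ze^d$, define
\[
t_{x,x+e_j}=-t_{x+e_j,x}:=\eta_j(x),\qquad
T_{x,y}:=i\sum_\sigma(a_{x,\sigma}^\dagger a_{y,\sigma}-a_{y,\sigma}^\dagger a_{x,\sigma}).
\]
The product $t_{x,y}T_{x,y}$ is unchanged if $x,y$ are exchanged or are both shifted by
$2Le_j$. Hence it depends only on the bond of the torus. With
\[
\Gamma_x^{(+)}:=a_{x,\up}^\dagger a_{x,\dn}^\dagger,\qquad
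\Gamma_x^{(-)}:=a_{x,\dn}a_{x,\up},\qquad
\Gamma_x^{(3)}:=1-n_{x,\up}-n_{x,\dn},
\]
the Hamiltonian of \cite{Koma} is
\begin{equation}
H(B):=\sum_{\{x,y\}}H_{x,y}-BO,\qquad
O:=\sum_{x\in\Lambda}(-1)^x\,i(\Gamma_x^{(+)}-\Gamma_x^{(-)}),
\end{equation}
where
\begin{equation}
H_{x,y}:=\kappa t_{x,y}T_{x,y}
+g(\Gamma_x^{(+)}\Gamma_y^{(-)}+\Gamma_x^{(-)}\Gamma_y^{(+)})
+g'\Gamma_x^{(3)}\Gamma_y^{(3)}.
\end{equation}
Here $\kappa,B\in\re$, $g>0$ and $g'\ge0$. We denote by $\langle\cdots\rangle_{\beta,B}$ the
Gibbs state of $H(B)$ on the full Fock space, and set
\[
m_{\rm LRO}^{(\Lambda)}:=\frac1N\sqrt{\langle O^2\rangle_{\beta,0}}.
\]
Both theorems hold in the region
\begin{equation}
\label{region}
|\kappa|/g\le1/200,\qquad 0\le g'/g\le1/200.
\end{equation}

\begin{theorem}
\label{thm:LRO}
Assume $d\ge3$ and (\ref{region}). There is an $L_0$, depending only on $d$, such that
$m_{\rm LRO}^{(\Lambda)}\ge1/10$ for all $L\ge L_0$ and all $\beta\ge100/g$.
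\end{theorem}

Let $\omega_B^{(\Lambda)}:=\lim_{\beta\nearrow\infty}\langle\cdots\rangle_{\beta,B}$, and let
\begin{equation}
\label{omega}
\omega:=\mbox{weak$^\ast$-}\lim_{B\searrow0}\ \mbox{weak$^\ast$-}\lim_{\Lambda\nearrow\ze^d}
\omega_B^{(\Lambda)}
\end{equation}
along any sequences for which the limits exist. This is a state on the quasi-local algebra
of fermions on $\ze^d$. We write $(\mathfrak H,\pi,\Omega)$ for its GNS representation.

For a local operator $X$, the commutator $\delta(X):=[H(0),X]$ is independent of $\Lambda$
when $\Lambda$ is large. We use the following standard facts on finite-range interactions
(\cite[Theorem~6.2.4 and Proposition~5.3.19]{BR}; see \cite{NSY} for the fermionic dynamics).
The closure of $i\delta$ generates a strongly continuous group of automorphisms $\tau_t$.
If $\omega(X^\dagger\delta(X))\ge0$ for all local $X$, then there is a self-adjoint operator
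$\mathcal H\ge0$ on $\mathfrak H$ such that
\[
\pi(\tau_t(X))\Omega=e^{it\mathcal H}\pi(X)\Omega
\]
for all quasi-local $X$. The vectors $\pi(X)\Omega$ with local $X$ form a core for
$\mathcal H$, on which $\mathcal H\pi(X)\Omega=\pi(\delta(X))\Omega$.
The positivity hypothesis holds for (\ref{omega}); it is the case $s=0$ of (\ref{local}) below.

\begin{theorem}
\label{thm:NG}
Assume $d\ge3$ and (\ref{region}). Then $\omega$ breaks the U(1) symmetry, with
\begin{equation}
\label{ms}
m_{\rm s}:=(-1)^x\,\omega\bigl(i(\Gamma_x^{(+)}-\Gamma_x^{(-)})\bigr)\ge1/10
\end{equation}
independent of $x$. Moreover, there is a constant $C$, depending only on $d$, with the
following property. For every large $R$, there is a quasi-local operator $X_R$ such that
$\Psi_R:=\pi(X_R)\Omega$ is non-zero and has spectral support in the open interval $(0,Cg/R)$
with respect to $\mathcal H$. In particular, $\Psi_R$ is orthogonal to $\ker\mathcal H$, and
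\begin{equation}
\label{gapless}
0<\frac{\langle\Psi_R,\mathcal H\Psi_R\rangle}{\langle\Psi_R,\Psi_R\rangle}<\frac{Cg}{R}.
\end{equation}
\end{theorem}

\noindent
{\it Remark:} These statements contain the two theorems of \cite[Sec.~2]{Koma}, with
$\hat\kappa=\hat g'=1/200$ and $\beta_{\rm c}=100/g$, and also the rate $1/R$ found in
\cite[Sec.~8.3]{Koma}. As there, $X_R$ is a time average of a linear combination of the
pair operators $\Gamma_x^{(+)}+\Gamma_x^{(-)}$ in a box of size of order $R$.

\section{Local order parameters and interactions}

We introduce the staggered operators
\[
S_x^{(1)}:=(-1)^x(\Gamma_x^{(+)}+\Gamma_x^{(-)}),\quad
S_x^{(2)}:=(-1)^xi(\Gamma_x^{(+)}-\Gamma_x^{(-)}),\quad
S_x^{(3)}:=(-1)^x\Gamma_x^{(3)}.
\]
Up to the sign $(-1)^x$, they act as the Pauli matrices on the empty and doubly occupied
states of the site $x$, and they vanish on the singly occupied states. Thus
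$\Vert S_x^{(\alpha)}\Vert=1$, and
\begin{equation}
\label{comm}
[\Gamma_x^{(3)},S_x^{(1)}]=2iS_x^{(2)},\qquad [\Gamma_x^{(3)},S_x^{(2)}]=-2iS_x^{(1)}.
\end{equation}
In this notation, $O=\sum_xS_x^{(2)}$ and
\begin{equation}
\label{bond}
H_{x,y}=\kappa t_{x,y}T_{x,y}-\frac g2\bigl(S_x^{(1)}S_y^{(1)}+S_x^{(2)}S_y^{(2)}\bigr)
-g'S_x^{(3)}S_y^{(3)}.
\end{equation}
Note that $\Vert T_{x,y}\Vert\le2$. We write
\[
\theta:=\frac{2|\kappa|+g'}{g},\qquad w:=g\Bigl(\frac12+\theta\Bigr),
\]
so that $\theta\le0.015$ in the region (\ref{region}). For a real function $f$ on the torus,
or a finitely supported one on $\ze^d$, put
\[
\Vert f\Vert^2:=\sum_xf_x^2,\quad
\Vert\nabla f\Vert^2:=\sum_{\{x,y\}}(f_x-f_y)^2,\quad
(\Delta f)_x:=\sum_{y:|y-x|=1}(f_y-f_x).
\]
We abbreviate $S^{(\alpha)}[f]:=\sum_xf_xS_x^{(\alpha)}$, and similarly for $\Gamma^{(3)}[f]$.

\begin{lemma}
\label{lem:dc}
Let $A=S^{(\alpha)}[f]$ with $\alpha\in\{1,2\}$, and let $Q=\Gamma^{(3)}[f]$. Then
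\[
\Vert[A,[H(0),A]]\Vert\le16dw\Vert f\Vert^2,\qquad
\Vert[Q,[H(0),Q]]\Vert\le8w\Vert\nabla f\Vert^2.
\]
\end{lemma}

\begin{proof}
Only the terms of $A$ and $Q$ at the sites $x,y$ enter the double commutator with $H_{x,y}$.
The term $S_x^{(\alpha)}S_y^{(\alpha)}$ in (\ref{bond}) commutes with $A$, and the rest of
$H_{x,y}$ has norm at most $w$. So the bond contributes at most
$4w(|f_x|+|f_y|)^2\le8w(f_x^2+f_y^2)$. Each site lies in $2d$ bonds, which gives the first bound.

Next, $\Gamma_x^{(3)}+\Gamma_y^{(3)}$ commutes with $H_{x,y}$ and with $\Gamma_x^{(3)}$.
Hence $Q$ may be replaced by $(f_x-f_y)\Gamma_x^{(3)}$ on this bond. Since
$\Vert H_{x,y}\Vert\le2w$, the bond contributes at most $8w(f_x-f_y)^2$.
\end{proof}

\section{Reflection positivity}

Fix $\alpha\in\{1,2\}$, $\beta>0$ and $B\in\re$. For a real function $h$ on the torus, define
\begin{equation}
\label{HBh}
H(B,h):=H(B)+\frac g2S^{(\alpha)}[-\Delta h]+\frac g4\Vert\nabla h\Vert^2,\qquad
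Z(h):=\Tr e^{-\beta H(B,h)}.
\end{equation}
This section proves the following Gaussian domination bound, which is the form of
\cite[Sec.~5]{Koma} that we need.

\begin{theorem}
\label{thm:GD}
$Z(h)\le Z(0)$ for every real function $h$.
\end{theorem}

\begin{proof}
{\it Step 1: a representation adapted to a plane.}
Fix a direction $k$ and an integer $\ell$, and let $r$ be the reflection
$x^{(k)}\mapsto2\ell+1-x^{(k)}$. The slab $\ell-L<x^{(k)}\le\ell$ covers one half $\Lambda_-$
of the torus, and its image covers the other half $\Lambda_+$. Let $c_{x,\sigma}$ be fermion
operators on the Fock space $\mathcal F$ of $\Lambda_-$, extended anti-periodically to the
slab, and let $P$ be their parity $(-1)^{\sum c^\dagger c}$. These are real matrices in the
occupation basis, and a bar will denote complex conjugation in that basis. Choose
$\varepsilon=\pm1$ with $\varepsilon\kappa=|\kappa|$. For $x$ in the slab, set
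\begin{equation}
\label{rep}
a_{x,\sigma}=i\,c_{x,\sigma}P\otimes1,\qquad
a_{rx,\sigma}=\varepsilon\eta_k(x)\,P\otimes c_{x,\sigma}^\dagger.
\end{equation}
Since $P$ anticommutes with $c$ and $c^\dagger$, these operators satisfy the canonical
anticommutation relations. Since $\dim(\mathcal F\otimes\mathcal F)=4^N$, the representation
is unitarily equivalent to the Fock representation, and we may compute $Z(h)$ in it.

Let $\hat S_x^{(\gamma)}$, $\gamma=1,2,3$, and $\hat T_{x,y}$ be the operators on $\mathcal F$
obtained by writing $c$ for $a$. On the slab, $P$ cancels from all quadratic expressions, so
$S_x^{(\gamma)}=\hat S_x^{(\gamma)}\otimes1$ and $T_{x,y}=\hat T_{x,y}\otimes1$.
On the other side, (\ref{rep}) gives
$\Gamma_{rx}^{(\pm)}=-1\otimes\hat\Gamma_x^{(\mp)}$ and
$\Gamma_{rx}^{(3)}=-1\otimes\hat\Gamma_x^{(3)}$. Since $(-1)^{rx}=-(-1)^x$, we get
\begin{equation}
\label{Sr}
S_{rx}^{(\gamma)}=1\otimes\overline{\hat S_x^{(\gamma)}}\qquad(\gamma=1,2,3).
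\end{equation}
For neighbours $x,y$ in the slab, we have
\[
T_{rx,ry}=-\eta_k(x)\eta_k(y)\,1\otimes\overline{\hat T_{x,y}},\qquad
t_{rx,ry}=-\eta_k(x)\eta_k(y)\,t_{x,y}.
\]
The first identity follows from (\ref{rep}), as $\hat T_{x,y}$ is purely imaginary.
To check the second, let $y=x+e_j$. If $j<k$, then $\eta_k(x)\eta_k(y)=-1$ and $r$ preserves
$t$. If $j\ge k$, then $\eta_k(x)\eta_k(y)=1$ and $r$ changes the sign of $t$, by reversing
the bond when $j=k$, and by changing the parity of $x^{(k)}$ when $j>k$. Therefore
\begin{equation}
\label{Tr}
t_{rx,ry}T_{rx,ry}=1\otimes\overline{t_{x,y}\hat T_{x,y}}.
\end{equation}

The remaining bonds join $\Lambda_-$ to $\Lambda_+$. For $x^{(k)}=\ell$, the bond is
$\{x,x+e_k\}=\{x,rx\}$. For $x^{(k)}=\ell-L+1$, it is $\{rx,rx+e_k\}$ with
$rx+e_k=x+2Le_k$, and (\ref{AP}) gives $T_{rx,rx+e_k}=-T_{rx,x}=T_{x,rx}$.
In both cases the hopping term equals
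\begin{equation}
\label{cross}
\kappa\eta_k(x)T_{x,rx}=-|\kappa|\sum_\sigma
\bigl(c_{x,\sigma}^\dagger\otimes c_{x,\sigma}^\dagger+c_{x,\sigma}\otimes c_{x,\sigma}\bigr).
\end{equation}

\smallskip\noindent
{\it Step 2: the Schwarz inequality} \cite{DLS,FILS}.
Expanding (\ref{HBh}) shows that $H(B,h)$ arises from $H(B)$ by replacing
$S_x^{(\alpha)}S_y^{(\alpha)}$ with $(S_x^{(\alpha)}+h_x)(S_y^{(\alpha)}+h_y)$ in (\ref{bond}),
and adding the one-site terms $dg(h_xS_x^{(\alpha)}+h_x^2/2)$. Let $u_x:=h_x$ and
$v_x:=h_{rx}$ for $x\in\Lambda_-$. By (\ref{Sr})--(\ref{cross}),
\[
-\beta H(B,h)=K(u)\otimes1+1\otimes\overline{K(v)}+\sum_{i\ge1}C_i(u)\otimes\overline{C_i(v)}.
\]
Here $K(u)$ collects the terms inside $\Lambda_-$. For each bond $\{x,rx\}$ joining the two
halves, the list $C_i(u)$ contains the operators
\[
\sqrt{\beta|\kappa|}\,c_{x,\sigma},\ \ \sqrt{\beta|\kappa|}\,c_{x,\sigma}^\dagger,\ \
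\sqrt{\tfrac{\beta g}2}\,(\hat S_x^{(\alpha)}+u_x),\ \
\sqrt{\tfrac{\beta g}2}\,\hat S_x^{(3-\alpha)},\ \ \sqrt{\beta g'}\,\hat S_x^{(3)}.
\]
Put $D_0:=1+K/n$ and $D_i:=C_i/\sqrt n$. Then
$\sum_{i\ge0}D_i(u)\otimes\overline{D_i(v)}=1-\beta H(B,h)/n+O(n^{-2})$, and hence
\[
Z(h)=\lim_{n\to\infty}\sum_{i_1,\ldots,i_n}
\Tr[D_{i_1}(u)\cdots D_{i_n}(u)]\ \overline{\Tr[D_{i_1}(v)\cdots D_{i_n}(v)]}.
\]
The Schwarz inequality for this sum yields
\begin{equation}
\label{RP}
Z(h)^2\le Z(h^-)Z(h^+),
\end{equation}
where $h^\pm$ is the $r$-invariant function that agrees with $h$ on $\Lambda_\pm$.

\smallskip\noindent
{\it Step 3: maximization} \cite{DLS}.
Consider the finitely many functions whose values lie in the range of the given $h$.
Among those maximizing $Z$, choose $\tilde h$ with the fewest bonds on which
$\tilde h_x\ne\tilde h_y$. If there is such a bond, take a plane that cuts it. By (\ref{RP}),
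both $\tilde h^+$ and $\tilde h^-$ are maximizers. Their numbers of such bonds add up to less
than twice that of $\tilde h$, which contradicts the choice of $\tilde h$.
So $\tilde h$ is constant, and $Z(h)\le Z(\tilde h)=Z(0)$.
\end{proof}

\section{Long-range order}
\label{sec:LRO}

In this section $B=0$, $\alpha=2$ and $\langle\cdots\rangle:=\langle\cdots\rangle_{\beta,0}$.
For the $N$ momenta $p\in(\pi/L)\Lambda$, set
\[
f_p(x):=\frac{\cos(p\cdot x)+\sin(p\cdot x)}{\sqrt N},\qquad
Y_p:=\frac1d\sum_{j=1}^d\cos p^{(j)},\qquad A_p:=S^{(2)}[f_p].
\]
The $f_p$ form a real orthonormal basis, with $-\Delta f_p=2d(1-Y_p)f_p$. The operators $A_p$
are self-adjoint, and $A_0=O/\sqrt N$. Diagonalizing the adjacency matrix in this basis gives
the sum rule of \cite{KLS,KLS2},
\begin{equation}
\label{sumrule}
\mathcal E:=\frac1{dN}\sum_{\{x,y\}}\langle S_x^{(2)}S_y^{(2)}\rangle
=\bigl(m_{\rm LRO}^{(\Lambda)}\bigr)^2+\frac1N\sum_{p\ne0}Y_p\langle A_p^2\rangle.
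\end{equation}

\begin{lemma}
\label{lem:IR}
For $p\ne0$,
\[
\langle A_p^2\rangle\le\frac1{\beta gd(1-Y_p)}+\sqrt{\frac{2+4\theta}{1-Y_p}}.
\]
\end{lemma}

\begin{proof}
Write $A=A_p$ and $\lambda=2d(1-Y_p)$. Let $E_n$ be the eigenvalues of $H(0)$, let $\rho_n$ be
their Gibbs weights, and let $A_{mn}$ be the matrix elements of $A$ in an eigenbasis. Put
\[
\ell_{mn}:=\int_0^1\rho_m^s\rho_n^{1-s}\,ds,\qquad
\mathfrak b:=\sum_{m,n}|A_{mn}|^2\ell_{mn}.
\]
The Duhamel expansion of Theorem~\ref{thm:GD} with $h=sf_p$ reads
\[
1-\frac{\beta g\lambda s}2\langle A\rangle
+\frac12\Bigl(\frac{\beta g\lambda s}2\Bigr)^2\mathfrak b+O(s^3)\le e^{\beta g\lambda s^2/4}.
\]
Hence $\langle A\rangle=0$ and $\mathfrak b\le2/(\beta g\lambda)$.\footnote{This constant is
twice the one printed in \cite[Sec.~6]{Koma}. It is what the expansion gives, and it suffices.}

The rest is a weak form of the Falk-Bruch inequality \cite{FB,DLS}. Since
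$\rho_m-\rho_n=\beta(E_n-E_m)\ell_{mn}$, we have
\[
\mathfrak c:=\langle[A,[H(0),A]]\rangle=\beta\sum_{m,n}|A_{mn}|^2\ell_{mn}(E_m-E_n)^2.
\]
Since also $\min(\rho_m,\rho_n)\le\ell_{mn}$, the Schwarz inequality gives
\[
\langle A^2\rangle=\sum_{m,n}|A_{mn}|^2\frac{\rho_m+\rho_n}2
\le\sum_{m,n}|A_{mn}|^2\ell_{mn}\Bigl(1+\frac\beta2|E_m-E_n|\Bigr)
\le\mathfrak b+\frac12\sqrt{\beta\mathfrak b\mathfrak c}.
\]
Finally, $\mathfrak c\le16dw=8dg(1+2\theta)$ by Lemma~\ref{lem:dc}.
\end{proof}

We need two more estimates. A product trial state gives
\begin{equation}
\label{energy}
\mathcal E\ge\frac12-\theta-\frac{\log4}{d\beta g},
\end{equation}
as shown in Appendix~\ref{app:energy}. An elementary integral gives
\begin{equation}
\label{M}
M:=\frac1N\sum_{p\ne0:\,Y_p>0}\frac1{1-Y_p}\le0.41\,d\qquad\mbox{for }L\ge L_0(d),
\end{equation}
as shown in Appendix~\ref{app:M}.

\begin{proof}[Proof of Theorem~\ref{thm:LRO}]
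For $L\ge2$, the average of $Y_p^2$ over all momenta is $1/(2d)$. The shift of $p$ by
$(\pi,\ldots,\pi)$ changes the sign of $Y_p$, so $N^{-1}\sum_{p:Y_p>0}Y_p^2=1/(4d)$.
In (\ref{sumrule}) we discard the terms with $Y_p\le0$, and apply Lemma~\ref{lem:IR} and the
Schwarz inequality to the others. This gives
\[
\frac1N\sum_{p\ne0}Y_p\langle A_p^2\rangle
\le\frac M{\beta gd}+\sqrt{\frac{(2+4\theta)M}{4d}}
\le\frac{0.41}{\beta g}+\sqrt{0.205(1+2\theta)}.
\]
The last square root is at most $0.453(1+\theta)$, and $(\log4)/d<0.47$. Together with
(\ref{sumrule}) and (\ref{energy}), this yields
\[
\bigl(m_{\rm LRO}^{(\Lambda)}\bigr)^2\ge0.047-\frac32\theta-\frac1{\beta g}.
\]
For $\theta\le0.015$ and $\beta g\ge100$, the right-hand side exceeds $1/100$.
\end{proof}

\section{Nambu-Goldstone modes}

We now prove Theorem~\ref{thm:NG}. Let $E_0(B)$ be the lowest eigenvalue of $H(B)$.
The state $\omega_B^{(\Lambda)}$ is the normalized trace over its eigenspace.

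\subsection{Spontaneous magnetization}

We use the trial state of Kaplan, Horsch and von der Linden \cite{KHL}; see also \cite{KT}.
Letting $\beta\nearrow\infty$ in Theorem~\ref{thm:LRO} gives
$\omega_0^{(\Lambda)}(O^2)\ge N^2/100$ for $L\ge L_0$. As $H(0)$ conserves the particle number,
it has a normalized ground state $\Phi$ with a definite particle number and
$\Vert O\Phi\Vert\ge N/10$. Each term of $O$ changes the particle number by $\pm2$, so $O$ and
$O^3$ have zero expectation in $\Phi$. Thus $\Phi':=(\Phi+O\Phi/\Vert O\Phi\Vert)/\sqrt2$ is a
unit vector with $\langle\Phi',O\Phi'\rangle=\Vert O\Phi\Vert$, and Lemma~\ref{lem:dc} gives
\[
\langle\Phi',H(0)\Phi'\rangle-E_0(0)
=\frac{\langle\Phi,[O,[H(0),O]]\Phi\rangle}{4\Vert O\Phi\Vert^2}\le\frac{400dw}N.
\]
For $B>0$, the variational principle implies
\[
E_0(0)-B\,\omega_B^{(\Lambda)}(O)\le E_0(B)\le\langle\Phi',H(B)\Phi'\rangle
\le E_0(0)+\frac{400dw}N-\frac{BN}{10}.
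\]
Hence $\omega_B^{(\Lambda)}(O)/N\ge1/10-400dw/(BN^2)$.

The first-order term in Theorem~\ref{thm:GD} must vanish, that is,
$\langle S^{(2)}[-\Delta h]\rangle_{\beta,B}=0$ for all $h$. For
$h_x=\langle S_x^{(2)}\rangle_{\beta,B}$, this says $\Vert\nabla h\Vert^2=0$.
Therefore $\omega_B^{(\Lambda)}(S_x^{(2)})=\omega_B^{(\Lambda)}(O)/N$ for every $x$.
The limit (\ref{omega}) now gives (\ref{ms}).

\subsection{Absence of a zero-energy component}

Let $f\ne0$ be a finitely supported real function on $\ze^d$, and put
\[
A:=S^{(1)}[-\Delta f],\qquad Q:=\Gamma^{(3)}[f].
\]
Take $\alpha=1$ and $h=sf$ in Theorem~\ref{thm:GD}, with $s\in\re$ and $\Lambda$ large.
The limit $\beta\nearrow\infty$ gives the operator inequality
\[
H(B)-E_0(B)+\frac{gs}2A+\frac{gs^2}4\Vert\nabla f\Vert^2\ge0.
\]
Let $X$ be local. We evaluate this inequality on $X\Phi$, where $\Phi$ is a ground state of
$H(B)$, use $(H(B)-E_0(B))X\Phi=(\delta(X)-B[O,X])\Phi$, and average over an orthonormal basis
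of ground states. For large $\Lambda$, the operators $\delta(X)$ and $[O,X]$ are local and
independent of $\Lambda$. So we can take the limit (\ref{omega}), and obtain
\begin{equation}
\label{local}
\omega(X^\dagger\delta(X))+\frac{gs}2\omega(X^\dagger AX)
+\frac{gs^2}4\Vert\nabla f\Vert^2\omega(X^\dagger X)\ge0.
\end{equation}
From here on we omit the symbol $\pi$. Since the vectors $X\Omega$ form a core,
(\ref{local}) means that
\begin{equation}
\label{GNS}
\mathcal H+\frac{gs}2A+\frac{gs^2}4\Vert\nabla f\Vert^2\ge0\qquad(s\in\re)
\end{equation}
on the domain of $\mathcal H$. Let $P_0$ be the projection onto $\ker\mathcal H$.
For $\psi\in\ker\mathcal H$, small $s$ of both signs in (\ref{GNS}) force
$\langle\psi,A\psi\rangle=0$. Hence $P_0AP_0=0$. Since $P_0\Omega=\Omega$, we conclude that
\begin{equation}
\label{nozero}
P_0A\Omega=0.
\end{equation}
This holds whatever the dimension of $\ker\mathcal H$, and whether or not $g'$ vanishes.

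\subsection{Excitations of small positive energy}

What remains is a sum-rule argument of the familiar kind \cite{Wagner,Stringari,Momoi}.
By (\ref{comm}) and (\ref{ms}),
\[
2i\,{\rm Im}\langle Q\Omega,A\Omega\rangle=\omega([Q,A])
=2im_{\rm s}\sum_xf_x(-\Delta f)_x=2im_{\rm s}\Vert\nabla f\Vert^2.
\]
For a local self-adjoint $X$, one has
$\langle X\Omega,\mathcal HX\Omega\rangle=\omega([X,\delta(X)])/2$. So Lemma~\ref{lem:dc} gives
\[
\langle Q\Omega,\mathcal HQ\Omega\rangle\le4w\Vert\nabla f\Vert^2,\qquad
\langle A\Omega,\mathcal HA\Omega\rangle\le8dw\Vert\Delta f\Vert^2.
\]
Suppose that the spectral measure of $A\Omega$ vanishes on $(0,\epsilon)$. Let $P_\epsilon$ be
the spectral projection of $\mathcal H$ for $[\epsilon,\infty)$. Then
$A\Omega=P_\epsilon A\Omega$ by (\ref{nozero}). Since $P_\epsilon\le\mathcal H/\epsilon$,
\[
m_{\rm s}\Vert\nabla f\Vert^2\le\Vert P_\epsilon Q\Omega\Vert\,\Vert P_\epsilon A\Omega\Vert
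\le\frac{\sqrt{32d}\,w}{\epsilon}\Vert\nabla f\Vert\,\Vert\Delta f\Vert.
\]
As $m_{\rm s}\ge1/10$ and $\sqrt{32}\,w<3g$, this implies
\[
\epsilon<\epsilon_f:=30\sqrt d\,g\,\frac{\Vert\Delta f\Vert}{\Vert\nabla f\Vert}.
\]
Consequently, the spectral measure of $A\Omega$ does not vanish on $(0,\epsilon_f)$.
We may therefore choose $\hat\chi\in C_0^\infty((0,\epsilon_f))$ with
$\hat\chi(\mathcal H)A\Omega\ne0$. Write $\hat\chi(E)=\int\chi(t)e^{itE}\,dt$, where $\chi$ is a
Schwartz function. As in \cite{Koma1,Koma}, the time average
\[
X_f:=\int_{-\infty}^{\infty}\chi(t)\,\tau_t(A)\,dt
\]
is quasi-local and satisfies $X_f\Omega=\hat\chi(\mathcal H)A\Omega$. This vector is non-zero,
and its spectral support lies in $(0,\epsilon_f)$.

Finally, fix a non-zero real $\varphi\in C_0^\infty(\re^d)$, and take $f_x=\varphi(x/R)$ and
$X_R:=X_f$. As $R\to\infty$,
\[
R^{2-d}\Vert\nabla f\Vert^2\to\int|\nabla\varphi|^2>0,\qquad
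R^{4-d}\Vert\Delta f\Vert^2\to\int|\Delta\varphi|^2.
\]
Hence $\epsilon_f\le Cg/R$ for large $R$, and Theorem~\ref{thm:NG} is proved. \qed

\medskip\noindent
{\it Remark:} In \cite{Koma}, the excitation energy is written as
$\lim_\Lambda\omega(X_R^\dagger[H(0),X_R])/\omega(X_R^\dagger X_R)$. This is the quotient in
(\ref{gapless}). Indeed, by the Lieb-Robinson bound \cite{NSY} and the rapid decay of $\chi$,
the commutator converges in norm to the closure of $\delta$ applied to $X_R$.

\appendix

\section{Proof of the energy bound (\ref{energy})}
\label{app:energy}

Following \cite[Appendix~B]{Koma}, we test $H(0)$ with a product state, here
\[
\prod_{x\in\Lambda}\frac{1+i(-1)^x\Gamma_x^{(+)}}{\sqrt2}\,|0\rangle,
\]
where $|0\rangle$ is the vacuum. It is an eigenvector of each $S_x^{(2)}$ with eigenvalue $1$,
and $S_x^{(1)}$ and $S_x^{(3)}$ have zero mean in it. The hopping terms also have zero mean,
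because they create singly occupied sites. Thus $E_0(0)\le-dgN/2$.

The free energy is at most $E_0(0)$, and the entropy is at most $N\log4$. Therefore
\[
\langle H(0)\rangle\le-\frac{dgN}2+\frac{N\log4}\beta.
\]
On the other hand, $H(0)$ commutes with $\sum_x\Gamma_x^{(3)}$, which by (\ref{comm}) generates
the rotations in the $(S^{(1)},S^{(2)})$ plane. Hence
$\langle S_x^{(1)}S_y^{(1)}\rangle=\langle S_x^{(2)}S_y^{(2)}\rangle$, and (\ref{bond}) gives
$\langle H(0)\rangle\ge-dgN(\mathcal E+\theta)$. The two bounds imply (\ref{energy}).

\section{Proof of the bound (\ref{M}) on the momentum sum}
\label{app:M}

Let $\mathbb E$ be the uniform average over $p\in(-\pi,\pi]^d$. The function $1/(1-Y_p)$ is at
most a constant times $|p|^{-2}$, which is integrable for $d\ge3$, and the set $\{Y_p=0\}$ has
measure zero. By dominated convergence,
\[
\lim_{L\to\infty}M=\mathbb E\Bigl[\frac{{\bf 1}_{\{Y_p>0\}}}{1-Y_p}\Bigr].
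\]
Put $s_j:=\sin(p^{(j)}/2)$ and $\rho^2:=s_1^2+s_2^2+s_3^2$. Then
$d(1-Y_p)=2\sum_{j=1}^ds_j^2\ge2\rho^2$, so that
\[
\frac{{\bf 1}_{\{Y_p>0\}}}{1-Y_p}
\le\frac d2\Bigl[{\bf 1}_{\{Y_p>0\}}+(\rho^{-2}-1){\bf 1}_{\{\rho<1\}}\Bigr].
\]
The first term in the brackets has mean $1/2$. The density of $(s_1,s_2,s_3)$ is
$\pi^{-3}\prod_{j=1}^3(1-s_j^2)^{-1/2}$. For $\rho<1$ it is at most
$\pi^{-3}(1-\rho^2)^{-1/2}$, because $\prod_{j=1}^3(1-s_j^2)\ge1-\rho^2$.
So the mean of the second term is at most
\[
\frac1{\pi^3}\int_0^1\frac{\rho^{-2}-1}{\sqrt{1-\rho^2}}\,4\pi\rho^2\,d\rho
=\frac4{\pi^2}\int_0^1\sqrt{1-\rho^2}\,d\rho=\frac1\pi.
\]
Thus $\lim_{L\to\infty}M\le d\,(1/4+1/(2\pi))<0.41\,d$, which proves (\ref{M}).

\end{document}
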